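# A scale-invariant regularity criterion for the Navier–Stokes equations in $\mathbb R^n$ in terms of $n-2$ velocity components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a strong solution of the Navier–Stokes equations in $\mathbb R^n$, $n\ge3$, extends past time $T$ if $u_3,\dots,u_n\in L^{r,p'}(0,T;L^p)$, where $n/p+2/r=1$, $n<p<\infty$ and $p'=p/(p-1)$. For $n=4$ this takes Yamazaki's two-component condition $4/p+2/r\le 1/2+1/p$ to the scale-invariant line. For $n=3$ it improves the $L^{r,1}$ criterion of Wang, Wu and Zhang. We also treat gradient and pressure conditions and the MHD system.

## 1. Introduction

Let $n\ge3$ and consider
$$\partial_tu+u\cdot\nabla u+\nabla\Pi=\Delta u,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^n\times(0,T).\tag{NS}$$
A *strong solution* on $[0,T)$, $T<\infty$, is a solution in $C([0,T);H^s)\cap L^2_{\rm loc}([0,T);H^{s+1})$ with $s>n/2+1$. It *extends past $T$* if it continues in this class to a longer interval.

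Write $f^*$ for the decreasing rearrangement of $f$, and
$$\|f\|_{L^{r,\lambda}}=\Big(\int_0^\infty(\tau^{1/r}f^*(\tau))^\lambda\,\frac{d\tau}{\tau}\Big)^{1/\lambda}.$$
On a bounded interval, $L^\alpha\subset L^{r,1}\subsetneq L^{r,\lambda}\subsetneq L^{r,r}=L^r$ whenever $1<\lambda<r<\alpha$. We write $L^{r,\lambda}L^p$ for $L^{r,\lambda}(0,T;L^p(\mathbb R^n))$.

### Previously known results

**Dimension four.** Yamazaki [14] proved that $u$ extends past $T$ if
$$u_i\in L^{r_i}L^{p_i},\qquad \frac4{p_i}+\frac2{r_i}\le\frac12+\frac1{p_i},\qquad 6<p_i\le\infty,\qquad i=3,4,\tag{1.1}$$
or if $u_3,u_4$ are small in $L^\infty L^6$. The bound in (1.1) is below $2/3$, whereas the scale-invariant value is $1$. He also proved gradient and pressure versions, and MHD versions in which the whole magnetic field obeys the same condition.

I know of no improvement of (1.1). The later paper [15] obtains scale-invariant blow-up criteria for $n\le5$ by anisotropic Littlewood–Paley theory. To my knowledge it gives no criterion in terms of Lebesgue norms of $u_3,\dots,u_n$ alone.

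**Dimension three.** Chae and Wolf [2] proved regularity when $u_3\in L^rL^p$ with $3/p+2/r<1$. On the line $3/p+2/r=1$, $3<p<\infty$, the best known conditions without positive smoothness are:

- $u_3\in L^{r,1}L^p$, due to Wang, Wu and Zhang [13];
- $u_3\in\widetilde L^r\dot B^0_{p,1}$, due to Guo, Wang and Xiong [6], as stated in [7].

Both require $\ell^1$ summability over dyadic scales. A separate line of work [3, 4, 8, 10, 7] assumes $1/2+2/r$ derivatives of $u_3$ in $L^2$-based spaces. For three-dimensional MHD, see [5].

### New results

**Theorem 1.** *Let $n\ge3$ and let $u$ be a strong solution of (NS) on $[0,T)$. Suppose that for each $i=3,\dots,n$,*
$$u_i\in L^{r_i,\,p_i'}\big(0,T;L^{p_i}(\mathbb R^n)\big),\qquad \frac n{p_i}+\frac2{r_i}=1,\qquad n<p_i<\infty,\tag{1.2}$$
*where $p_i'=p_i/(p_i-1)$. Then $u$ extends past $T$.*

**Theorem 2.** *Let $\varkappa>0$ and let $(u,b)$ be a strong solution on $[0,T)$ of*
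$$\partial_tu+u\cdot\nabla u-b\cdot\nabla b+\nabla\Pi=\Delta u,\quad \partial_tb+u\cdot\nabla b-b\cdot\nabla u=\varkappa\Delta b,\quad \operatorname{div}u=\operatorname{div}b=0.$$
*If each of $u_3,\dots,u_n,b_1,\dots,b_n$ satisfies a condition of the form (1.2), then $(u,b)$ extends past $T$.*

**Corollary 3.** *In Theorems 1 and 2, the hypothesis on any component $g$ may be replaced by any one of the following:*

- *(a) $g\in L^\alpha L^\beta$ with $n/\beta+2/\alpha<1$ and $n<\beta\le\infty$;*
- *(b) $\nabla g\in L^{\alpha,1}L^\beta$ with $n/\beta+2/\alpha=2$ and $n/2<\beta<n$;*
- *(c) $\nabla g\in L^\alpha L^\beta$ with $2/\beta+2/\alpha<1+2/n$ and $n\le\beta\le\infty$.*

*In Theorem 1, the hypothesis on $u_i$ may also be replaced by either of the following:*

- *(d) $\partial_i\Pi\in L^{\alpha,1}L^\beta$ with $n/\beta+2/\alpha=3$ and $n/3<\beta<n$;*
- *(e) $\partial_i\Pi\in L^\alpha L^\beta$ with $\alpha>1$ and $n\le\beta<\infty$.*

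For $n=4$ these statements improve all five theorems of [14]. In ordinary spaces $L^rL^p$, the admissible values of $4/p+2/r$ compare as follows.

| Quantity | Yamazaki [14] | This paper |
|---|---|---|
| $u_3,u_4$ | $\le\frac12+\frac1p$, for $6<p\le\infty$ | $<1$, for $4<p\le\infty$ |
| $\nabla u_3,\nabla u_4$ | $\le\frac54+\frac1p$, for $\frac{12}5<p\le4$ | $<2$, for $2<p\le4$ |
| $\nabla u_3,\nabla u_4$ | $\le1+\frac2p$, for $p>4$ | $<\frac32+\frac2p$, for $p>4$ |
| $\partial_3\Pi,\partial_4\Pi$ | $<\frac83$, for $\frac{12}7<p<6$ | $<3$, for $\frac43<p<\infty$ and $r>1$ |

Conditions (1.2), (b) and (d) attain the scale-invariant values $1$, $2$ and $3$. The smallness assumptions of [14] are no longer needed.

For $n=3$, Theorem 1 strictly weakens the hypothesis of [13], because $p'>1$. For example, it excludes blow-up when
$$\|u_3(t)\|_{L^p}\le C(T-t)^{-1/r}|\log(T-t)|^{-\theta}\quad\text{near }T$$
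with $\theta>1-1/p$. The space $L^{r,1}$ requires $\theta>1$.

We do not prove the criterion with the plain space $L^r$ on the critical line. That remains open even for $n=3$; see the conjecture in [10]. The endpoints $p=n$ and $p=\infty$ of the critical line are not covered either.

### Method

Three ingredients come from earlier work. Testing the energy on horizontal planes against a backward heat kernel in the remaining variables is due to Chae and Wolf [2]; see also [13, §2]. The horizontal Helmholtz decomposition is used in [3, 15]. The final rescaling argument follows [9].

The new point is to apply the heat kernel only to the horizontally divergence-free part of the velocity. The energy balance of this part contains no pressure and is local in the vertical variables. Its Gaussian-weighted dissipation can therefore absorb part of the nonlinearity, which turns an $\ell^1$ sum over scales into an $\ell^{p'}$ sum. The rest of the velocity is estimated only above a frequency cutoff, one scale at a time. There viscosity acts as a damping, and no sum over scales is needed. No $\varepsilon$-regularity theory is used, so the proof works in every dimension.

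## 2. Setting

We use three standard facts. A strong solution and its pressure $\Pi=(-\Delta)^{-1}\sum\partial_i\partial_j(u_iu_j)$ belong to $C^\infty((0,T);H^k)$ for every $k$. The $L^2$ norm of $u$ is nonincreasing. Finally, $u$ extends past $T$ if it is bounded, since $\frac d{dt}\|u\|_{H^s}^2\le C\|u\|_\infty^2\|u\|_{H^s}^2$. The same facts hold for MHD.

### Decomposition

Put $d=n-2$, and write $x=(y,z)\in\mathbb R^2\times\mathbb R^d$ and $u=(v,w)$ with $v=(u_1,u_2)$. For $i,j\le2$, let $R_{ij}$ be the Fourier multiplier with symbol $\xi_i\xi_j/(\xi_1^2+\xi_2^2)$. It acts in $y$ only and is bounded on $L^p(\mathbb R^n)$ for $1<p<\infty$. Define
$$q_j=\sum_{i\le2}R_{ij}v_i\quad(j=1,2),\qquad q'=(q_1,q_2),\qquad a=v-q',\qquad q=(q',w).$$
Then $u=(a,0)+q$, and
$$\operatorname{div}_ya=0,\qquad\operatorname{div}q=0,\qquad\partial_iq_j=-\operatorname{div}_zR_{ij}w\quad(i,j\le2).\tag{2.1}$$
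For each fixed $z$, the decomposition is orthogonal in $L^2_y$. It commutes with derivatives and convolutions.

### Exponents

We write the proof for a common pair $(p_i,r_i)=(p,r)$. Each nonlinear term below has one distinguished factor, which is a component of $w$ or a Fourier multiplier applied to one. The controlling quantity $M$ does not depend on the exponents. In the general case, each term is simply estimated with the exponents of its distinguished factor.

Constants depend only on $n$ and $p$. Define $m$ and $\ell$ by
$$\frac1p+\frac1m=\frac12,\qquad\frac1r+\frac1\ell=\frac12,\qquad\text{so that }\ell=\frac{2p}n.$$
Fix $I=[t_0,t_1]\subset(0,T)$ and set
$$f(t)=\|w(t)\|_{L^p}\mathbf 1_I(t),\qquad\eta=\|f\|_{L^{r,p'}},\qquad M_0=\|u(t_0)\|_{L^\infty_zL^2_y}.$$
Since $p'<2<r$, we have $\|f\|_{L^r}\le C\eta$.

### The controlling quantity

Fix a real radial $\chi\in C_c^\infty(\mathbb R^n)$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Let $P_\rho$ have symbol $\chi(\rho\xi)$, and let $H_\rho=1-P_\rho$. For $\zeta\in\mathbb R^d$ define the slab $S_\rho(\zeta)=\mathbb R^2\times(\zeta+[0,\rho]^d)$. Set
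$$\begin{aligned}
A&=\sup_{t\in I}\|a(t)\|_{L^\infty_zL^2_y},\\
B&=\sup_{t\in I,\ \rho>0,\ \zeta}\rho^{-d/2}\|H_\rho q(t)\|_{L^2(S_\rho(\zeta))},\\
E&=\sup_{\rho>0,\ \zeta}\ \sup_{J\subset I,\ |J|\le\rho^2}\rho^{-d/2}\|\nabla u\|_{L^2(J\times S_\rho(\zeta))},
\end{aligned}$$
where $J$ runs over intervals, and let $M=A+B+E$.

These numbers are finite. Indeed, $A+B\le C\sup_I\|u\|_{L^\infty_zL^2_y}$ and $E\le|I|^{1/2}\sup_I\|\nabla u\|_{L^\infty_zL^2_y}$, and $H^k\subset L^\infty_zL^2_y$ for $k>d/2$.

All of $A,B,E,M_0,\eta$ are invariant under translations and under $u\mapsto\lambda u(\lambda x,\lambda^2t)$, with $I$ transformed accordingly. No constant below depends on $I$. Hence estimates at scale $1$ transfer to every scale.

For an interval $J\subset I$ with $|J|\le1$, write
$$[g]_{\alpha,\beta}=\sup_{\zeta\in\mathbb R^d}\|g\|_{L^\alpha(J;L^\beta(S_1(\zeta)))}.$$
All estimates in these norms are uniform in $J$. The norms are translation invariant in $x$, so Minkowski's inequality gives
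$$[K*g]_{\alpha,\beta}\le\|K\|_{L^1(\mathbb R^n)}[g]_{\alpha,\beta}.\tag{2.2}$$
In particular, $H_1$ is bounded in each of them.

**Lemma 4.** *We have $[\nabla P_1q]_{2,2}\le CB$, and*
$$[a]_{\ell,m}+[u]_{\ell,m}\le CM,\qquad[\,|w||u|\,]_{2,2}\le C\eta M,\qquad[\nabla(u\otimes u)]_{r',p'}\le CM^2.\tag{2.3}$$

*Proof.* On a unit slab $S$, Sobolev's inequality and interpolation give $\|g\|_{L^m(S)}\le C\|g\|_{L^2(S)}^{1-n/p}\|g\|_{H^1(S)}^{n/p}$. Since $\ell n/p=2$,
$$[g]_{\ell,m}\le C([g]_{\infty,2}+[\nabla g]_{2,2}).$$
By orthogonality, $[\nabla a]_{2,2}$ and $[\nabla q]_{2,2}$ are at most $E$. Hence $[a]_{\ell,m}+[H_1q]_{\ell,m}\le CM$.

We turn to $P_1q$. For a Schwartz function $K$ and $\beta\ge2$, Young's inequality in $y$ gives
$$\|(K*g)(\cdot,z)\|_{L^\beta_y}\le C\int\frac{\|g(\cdot,z')\|_{L^2_y}}{(1+|z-z'|)^{2d}}\,dz'\le C\sup_\zeta\|g\|_{L^2(S_1(\zeta))}.$$
The supports of the symbols show that $(P_\rho-P_{2\rho})q=(P_\rho-P_{2\rho})H_{4\rho}q$. Applying the last bound with $\rho=1$ and rescaling, we get
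$$\|(P_\rho-P_{2\rho})q\|_{L^\infty_zL^m_y}\le C\rho^{-2/p}B,\qquad\|\nabla(P_\rho-P_{2\rho})q\|_{L^\infty_zL^2_y}\le C\rho^{-1}B.$$
Sum over $\rho=1,2,4,\dots$, noting that $P_\rho q\to0$ in $H^1$ as $\rho\to\infty$. This gives $[P_1q]_{\ell,m}+[\nabla P_1q]_{2,2}\le CB$.

The first bound in (2.3) follows. The other two follow from it by Hölder's inequality, since $1/r'=1/\ell+1/2$ and $1/p'=1/m+1/2$. ∎

The next lemma keeps track of the dissipation in a single slab.

**Lemma 5.** *There is $\mu\in(\ell,\infty)$, depending only on $n$ and $p$, with the following property. For every unit slab $S$ and every interval $J\subset I$ with $|J|\le1$,*
$$\|a\|_{L^\mu(J;L^m(S))}\le CM^{1-2/p}N^{2/p},\qquad\text{where }N=\|\nabla a\|_{L^2(J\times S)}.$$

*Proof.* Ladyzhenskaya's inequality on each plane gives $\int|a|^4dy\le CA^2\int|\nabla_ya|^2dy$. Therefore
$$\|a\|_{L^4(J\times S)}\le CM^{1/2}N^{1/2}.\tag{2.4}$$
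If $p\ge4$, interpolate (2.4), with weight $4/p$, against $\|a\|_{L^\infty(J;L^2(S))}\le M$. This proves the lemma with $\mu=p>\ell$.

The only remaining case is $n=3$ and $3<p<4$. Apply the embedding $H^1(S)\subset L^6(S)$ to $a(\lambda y,z)$ to get
$$\|a\|_{L^6(S)}\le C\big(\lambda^{1/3}\|\nabla_ya\|_{L^2(S)}+\lambda^{-2/3}\|a\|_{H^1(S)}\big).$$
Optimizing in $\lambda$ and integrating in time gives $\|a\|_{L^2(J;L^6(S))}\le CM^{1/3}N^{2/3}$.

Interpolate this bound, with weight $\theta=12/p-3\in(0,1)$, against (2.4). The resulting space exponent is $m$, and the power of $N$ is $1/2+\theta/6=2/p$. The time exponent satisfies $1/\mu=3/p-1/2<3/(2p)=1/\ell$. ∎

## 3. The horizontally divergence-free part

Define
$$U(z,t)=\int|a|^2dy,\qquad D(z,t)=\int|\nabla a|^2dy,$$
and
$$W=|w|+\sum_{i,j\le2}|R_{ij}w|,\qquad h=|a|+|\nabla a|+|\nabla u|.$$
Then $\|W(t)\|_{L^p}\le Cf(t)$ on $I$, and $[h]_{2,2}\le CM$.

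**Lemma 6.** *We have*
$$(\partial_t-\Delta_z)U+2D=F,\tag{3.1}$$
*where, for every $\Phi\in C^1(\mathbb R^d)$ that is bounded together with its gradient,*
$$\Big|\int\Phi F\,dz\Big|\le C\int(|\Phi|+|\nabla\Phi|)\,W\,|a|\,h\,dx.\tag{3.2}$$

*Proof.* Multiply the equation for $v$ by $2a$ and integrate in $y$. Both $\nabla_y\Pi$ and $(\partial_t-\Delta)q'$ are orthogonal to $a$ in $L^2_y$. So (3.1) holds with
$$F=-2\int a\cdot(v\cdot\nabla_y)v\,dy-2\int a\cdot(w\cdot\nabla_z)v\,dy.$$
Insert $v=a+q'$ in the first integral. Since $\operatorname{div}_ya=0$ and $(q'\cdot\nabla_y)q'=\frac12\nabla_y|q'|^2$,
$$\int a\cdot(a\cdot\nabla_y)a\,dy=\int a\cdot(q'\cdot\nabla_y)q'\,dy=0.$$
By (2.1), the two mixed terms are
$$\int a\cdot(q'\cdot\nabla_y)a\,dy=\frac12\int|a|^2\operatorname{div}_zw\,dy,\qquad\int a\cdot(a\cdot\nabla_y)q'\,dy=-\sum_{i,j\le2}\int a_ia_j\operatorname{div}_zR_{ij}w\,dy.$$
Consequently
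$$F=\sum_{i,j\le2}\int a_ia_j\operatorname{div}_z\big((2R_{ij}-\delta_{ij})w\big)\,dy-2\int a\cdot(w\cdot\nabla_z)v\,dy.$$
Multiply by $\Phi$ and integrate the first term by parts in $z$. This gives (3.2). ∎

Let $\Gamma_\sigma(z)=(4\pi\sigma)^{-d/2}e^{-|z|^2/(4\sigma)}$ be the heat kernel on $\mathbb R^d$.

**Proposition 7.** *For all $t\in I$ and $z_0\in\mathbb R^d$,*
$$U(z_0,t)+\int_{t_0}^t\!\int\Gamma_{t-\tau}(z-z_0)D(z,\tau)\,dz\,d\tau\le M_0^2+C\eta^{p'}M^2.\tag{3.3}$$
*Moreover,*
$$[\nabla a]_{2,2}^2\le CA^2+C\eta M^2.\tag{3.4}$$

*Proof.* We may take $z_0=0$. For $k\in\mathbb Z$, let $J_k=\{\tau\in I:2^k\le t-\tau<2^{k+1}\}$, and put
$$D_k=\int_{J_k}\!\int\Gamma_{t-\tau}D\,dz\,d\tau,\qquad F_k=\int_{J_k}\!\int\Gamma_{t-\tau}F\,dz\,d\tau.$$
The functions $U,D,F$ are smooth and bounded on $\mathbb R^d\times I$, and $U(\cdot,t_0)\le M_0^2$. Duhamel's formula for (3.1) gives
$$U(0,t)+2\sum_kD_k\le M_0^2+\sum_k|F_k|,\tag{3.5}$$
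and both sums are finite.

*Step 1: one scale.* With $\mu$ from Lemma 5, define $\gamma$ by $1/\gamma+1/\mu=1/2$. Since $\mu>\ell$, we have $2<\gamma<r$. Set
$$\delta_k=2^{k(1/r-1/\gamma)}\|f\|_{L^\gamma(J_k)}.$$
We claim that
$$|F_k|\le C\delta_kM^{2/p'}D_k^{1/p}.\tag{3.6}$$
Rescaling by $\lambda=2^{k/2}$ turns $F_k,D_k,\delta_k$ into $F_0,D_0,\delta_0$. So it suffices to treat $k=0$.

For $1\le\sigma\le2$, $\zeta\in\mathbb Z^d$ and $z\in\zeta+[0,1]^d$, we have
$$\Gamma_\sigma(z)+|\nabla\Gamma_\sigma(z)|\le Ce^{-|\zeta|^2/9},\qquad\Gamma_\sigma(z)\ge ce^{-|\zeta|^2/3}.$$
The lower bound gives $\|\nabla a\|^2_{L^2(J_0\times S_1(\zeta))}\le Ce^{|\zeta|^2/3}D_0$. By (3.2), Hölder's inequality and Lemma 5,
$$\begin{aligned}
|F_0|&\le C\sum_{\zeta\in\mathbb Z^d}e^{-|\zeta|^2/9}\,\|W\|_{L^\gamma(J_0;L^p)}\,\|a\|_{L^\mu(J_0;L^m(S_1(\zeta)))}\,\|h\|_{L^2(J_0\times S_1(\zeta))}\\
&\le C\delta_0M^{2-2/p}D_0^{1/p}\sum_{\zeta\in\mathbb Z^d}e^{-|\zeta|^2\left(\frac19-\frac1{3p}\right)}.
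\end{aligned}$$
The series converges because $p>3$. This proves (3.6). Young's inequality now gives
$$|F_k|\le D_k+C\delta_k^{p'}M^2.\tag{3.7}$$

*Step 2: summation.* Since $|J_k|\le2^k$,
$$\|f\|_{L^\gamma(J_k)}\le\|f^*\|_{L^\gamma(0,2^k)}\le\sum_{l<k}2^{l/\gamma}f^*(2^l).$$
Hence
$$\delta_k\le\sum_{l<k}2^{-(k-l)(1/\gamma-1/r)}\,2^{l/r}f^*(2^l).$$
As $\gamma<r$, Young's inequality for sequences yields
$$\sum_k\delta_k^{p'}\le C\sum_l\big(2^{l/r}f^*(2^l)\big)^{p'}\le C\eta^{p'}.$$
Together with (3.5) and (3.7), this proves (3.3).

*Step 3: proof of (3.4).* Multiply (3.1) by a translate of a fixed cutoff $0\le\Phi\in C_c^\infty(\mathbb R^d)$ with $\Phi=1$ on $[0,1]^d$. Integrate over $\mathbb R^d\times J$. The terms containing $U$ are at most $CA^2$. By (3.2) and (2.3), the term containing $F$ is at most $C[W]_{r,p}[a]_{\ell,m}[h]_{2,2}\le C\eta M^2$. ∎

## 4. The remaining part

We need a simple fact about kernels. Let $\mathfrak m$ be smooth away from $0$ and homogeneous of degree $-1$. Then $(1-\chi)\mathfrak m$ is the symbol of convolution with a kernel $K$ satisfying
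$$\int(1+|x|)^d|K(x)|\,dx<\infty.\tag{4.1}$$
Indeed, $K=\sum_{k\ge1}2^{-k}2^{kn}K_0(2^k\,\cdot)$, where $K_0$ is the Schwartz function with symbol $(\chi(\xi)-\chi(2\xi))\mathfrak m(\xi)$. The same holds with $\chi(2\,\cdot)$ in place of $\chi$.

**Proposition 8.** *We have $B^2+[\nabla H_1q]_{2,2}^2\le C(M_0^2+\eta M^2)$.*

*Proof.* Put $G=H_1q$ and $g=H_1w$. For $\zeta\in\mathbb R^d$ and $0<\varepsilon\le1$, let
$$\psi(z)=(1+\varepsilon^2|z-\zeta|^2)^{-d}.$$
Uniformly in $\varepsilon$ and $\zeta$,
$$|\nabla\psi|\le C\psi,\qquad|\Delta\psi|\le C\varepsilon^2\psi,\qquad\psi(z)^{1/2}\le C(1+|z-z'|)^d\psi(z')^{1/2}.$$

*Step 1: a weighted Poincaré inequality.* We have $G=H_2G=\sum_i(H_2\partial_i\Delta^{-1})\partial_iG$. By (4.1) and Young's inequality,
$$\int\psi|G|^2dx\le C\int\psi|\nabla G|^2dx,\tag{4.2}$$
with $C$ independent of $\varepsilon$. Fix $\varepsilon=\varepsilon(n)$ so small that $\int|G|^2|\Delta\psi|\le\frac12\int\psi|\nabla G|^2$.

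*Step 2: the energy inequality.* Apply $H_1$ to (NS), multiply by $2\psi G$ and integrate. On each plane, $(\partial_t-\Delta)(H_1a,0)$ is orthogonal to $G$. Also $\operatorname{div}G=0$. With $Y(t)=\int\psi|G|^2dx$ we obtain
$$Y'+2\int\psi|\nabla G|^2dx=\int|G|^2\Delta\psi\,dx+2\mathcal N,$$
where
$$\mathcal N=\sum_{i,j=1}^n\int H_1(u_iu_j)\,\partial_i(\psi G_j)\,dx+\int H_1\Pi\;g\cdot\nabla_z\psi\,dx.$$
By Step 1, there is $c>0$ such that
$$Y'+cY+\int\psi|\nabla G|^2dx\le2|\mathcal N|.\tag{4.3}$$

*Step 3: the nonlinear terms.* We claim that
$$\int_J|\mathcal N|\,dt\le C\eta M^2\qquad\text{for every interval }J\subset I\text{ with }|J|\le1.\tag{4.4}$$
The suprema of $\psi$ over the unit lattice cubes have a bounded sum. It therefore suffices to estimate each integrand on unit slabs.

If $i\ge3$ or $j\ge3$, then $|u_iu_j|\le|w||u|$. By (2.2) and (2.3), such a term contributes at most
$$C[\,|w||u|\,]_{2,2}\big([G]_{2,2}+[\nabla G]_{2,2}\big)\le C\eta M^2.$$

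If $i,j\le2$, then (2.1) gives $\partial_i(\psi G_j)=-\psi\operatorname{div}_zR_{ij}g$. The term therefore equals
$$\int\nabla_z\big(\psi H_1(u_iu_j)\big)\cdot R_{ij}g\,dx.$$
To estimate it and the pressure term, write
$$H_1(u_iu_j)=\sum_k(H_1\partial_k\Delta^{-1})\,\partial_k(u_iu_j),\qquad H_1\Pi=-\sum_{k,l}(H_1\partial_k\Delta^{-1})\,\partial_l(u_ku_l).$$
By (4.1), (2.2) and (2.3),
$$[H_1(u\otimes u)]_{r',p'}+[\nabla H_1(u\otimes u)]_{r',p'}+[H_1\Pi]_{r',p'}\le C[\nabla(u\otimes u)]_{r',p'}\le CM^2.$$
Also $[g]_{r,p}+[R_{ij}g]_{r,p}\le C\|f\|_{L^r}\le C\eta$. Hölder's inequality completes the proof of (4.4).

*Step 4: conclusion.* We have $Y(t_0)\le CM_0^2$. Integrate (4.3), cutting $[t_0,t]$ into intervals of length at most one. By (4.4),
$$Y(t)\le Y(t_0)+2\int_{t_0}^te^{-c(t-\tau)}|\mathcal N(\tau)|\,d\tau\le C(M_0^2+\eta M^2).$$
Integrating (4.3) over $J$ then gives the same bound for $\int_J\int\psi|\nabla G|^2$. Since $\psi$ is bounded below on $S_1(\zeta)$ and $\zeta$ is arbitrary,
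$$[H_1q]_{\infty,2}^2+[\nabla H_1q]_{2,2}^2\le C(M_0^2+\eta M^2).$$
Applying the bound on the first term to all rescalings of $u$ gives the bound on $B$. ∎

We can now close the estimates.

**Proposition 9.** *There is $\eta_0=\eta_0(n,p)>0$ such that, if $\eta\le\eta_0$, then*
$$M\le CM_0,\qquad\sup_{t\in I,\ z_0}\int_{t_0}^t\!\int\Gamma_{t-\tau}(z-z_0)|\nabla a|^2\,dx\,d\tau\le CM_0^2.\tag{4.5}$$

*Proof.* Assume $\eta\le1$. By (3.3) and Proposition 8, $A^2+B^2\le C(M_0^2+\eta M^2)$.

Write $u=(a,0)+H_1q+P_1q$. Then (3.4), Proposition 8 and Lemma 4 give $[\nabla u]_{2,2}^2\le C(M_0^2+\eta M^2)$. By rescaling, the same bound holds for $E^2$.

Thus $M^2\le C(M_0^2+\eta M^2)$. Since $M$ is finite, $M\le CM_0$ when $\eta$ is small. The second bound in (4.5) now follows from (3.3). ∎

## 5. Proof of Theorem 1

The following smoothing estimate is standard; compare [9, §4]. We include the proof because it applies unchanged to MHD.

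**Lemma 10.** *Suppose a solution is smooth in time with values in every $H^k$ on $[t-1,t]$, and $|u|\le1$ there. Then $\|\nabla^ju(t)\|_\infty+\|\partial_t\nabla^ju(t)\|_\infty\le C_j$ for all $j\ge0$.*

*Proof.* Let $\mathbb P$ be the Leray projection. The Oseen kernel bounds and the Gagliardo–Nirenberg inequality give
$$\|\nabla^je^{\tau\Delta}\mathbb P\operatorname{div}Z\|_\infty\le C_j\tau^{-(j+1)/2}\|Z\|_\infty,\qquad\|\nabla^j(u\otimes u)\|_\infty\le C_j\|\nabla^ju\|_\infty.$$
For $0<\varepsilon\le1$, let $X=\sup_{0<\tau\le\varepsilon}\tau^{j/2}\|\nabla^ju(t-\varepsilon+\tau)\|_\infty$, which is finite.

Use Duhamel's formula from time $t-\varepsilon$. Put the derivatives on the kernel in the first half of the time integral, and on $u\otimes u$ in the second half. This gives $X\le C_j+C_j\varepsilon^{1/2}X$. Choosing $\varepsilon$ small proves the spatial bounds.

The bounds on time derivatives follow from the equation and from $\|\mathbb P\operatorname{div}Z\|_\infty\le C\|Z\|_{C^2}$. The latter follows from the kernel bound by writing $Z=e^\Delta Z-\int_0^1e^{\tau\Delta}\Delta Z\,d\tau$. ∎

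Since $p'<\infty$, we can choose $t_0\in(0,T)$ with $\|w\|_{L^{r,p'}(t_0,T;L^p)}\le\eta_0$. Then (4.5) holds on $[t_0,t_1]$ for every $t_1<T$, with the same $M_0$.

Suppose that $u$ does not extend past $T$. Then $u$ is unbounded, so there are times $t_\nu\to T$ and points $x_\nu$ with
$$L_\nu:=|u(x_\nu,t_\nu)|=\max_{\mathbb R^n\times[t_0,t_\nu]}|u|\to\infty.$$
Define
$$u^\nu(x,t)=L_\nu^{-1}u(x_\nu+L_\nu^{-1}x,\ t_\nu+L_\nu^{-2}t),\qquad-L_\nu^2(t_\nu-t_0)\le t\le0.$$
By Lemma 10, a subsequence converges locally uniformly on $\mathbb R^n\times(-\infty,0]$, together with all spatial derivatives. The limit $\bar u=(\bar v,\bar w)$ is divergence free and has bounded spatial derivatives of every order. It satisfies $|\bar u|\le1=|\bar u(0,0)|$.

*Step 1: $\bar w=0$.* For each $R>0$,
$$\|w^\nu\|_{L^r(-R,0;L^p)}=\|w\|_{L^r(t_\nu-RL_\nu^{-2},\,t_\nu;L^p)}\to0.$$
Hence $\bar w=0$, and so $\operatorname{div}_y\bar v=0$.

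*Step 2: the horizontal vorticity vanishes.* The function $\omega=\partial_1u_2-\partial_2u_1$ satisfies
$$\partial_t\omega-\Delta\omega+\partial_1(u\cdot\nabla u_2)-\partial_2(u\cdot\nabla u_1)=0.$$
Passing to the limit and using Step 1, we find that $\bar\omega=\partial_1\bar u_2-\partial_2\bar u_1$ is a classical solution of
$$\partial_t\bar\omega+\bar v\cdot\nabla_y\bar\omega=\Delta\bar\omega.\tag{5.1}$$
Since $\omega=\partial_1a_2-\partial_2a_1$, we have $\omega^2\le2|\nabla a|^2$. The bounds (4.5) are scale invariant. By Fatou's lemma, the function
$$e(t)=\int\Gamma_{-t}(z)\,\bar\omega(x,t)^2\,dx$$
therefore belongs to $L^1(-\infty,0)$.

Choose $\theta\in C_c^\infty(\mathbb R^2)$ with $0\le\theta\le1$ and $\theta=1$ near $0$. For $R\ge1$, put
$$e_R(t)=\int\theta(y/R)\,\Gamma_{-t}(z)\,\bar\omega^2\,dx.$$
Using (5.1), $\operatorname{div}_y\bar v=0$ and $(\partial_t+\Delta_z)\Gamma_{-t}=0$, we get
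$$e_R'(t)\le\int\Gamma_{-t}\,\bar\omega^2\,(\bar v\cdot\nabla_y+\Delta_y)\big(\theta(y/R)\big)\,dx\le\frac CR\,e(t).$$
Thus $e_R(t)\le e(\tau)+CR^{-1}\|e\|_{L^1}$ for $\tau<t<0$. Let $\tau\to-\infty$ along a sequence with $e(\tau)\to0$, and then let $R\to\infty$. We obtain $e(t)=0$ for all $t<0$. Hence $\bar\omega=0$.

*Step 3: contradiction.* For each $(z,t)$, the field $\bar v(\cdot,z,t)$ is bounded, divergence free and curl free on $\mathbb R^2$. It is therefore constant in $y$.

On the other hand, Lemma 4 and (4.5) give $[u^\nu]_{\ell,m}\le CM_0$ on $J=[-1,0]$. By Fatou's lemma, $\bar v(\cdot,z,t)\in L^m(\mathbb R^2)$ for almost every $(z,t)\in\mathbb R^d\times(-1,0)$. Since $m<\infty$, these constants are zero. By continuity $\bar u(0,0)=0$, which contradicts $|\bar u(0,0)|=1$. ∎

## 6. Proof of Theorem 2

We treat $b$ in the same way as $q$. Constants may now depend on $\varkappa$. Set $f=(\|w\|_{L^p}+\|b\|_{L^p})\mathbf 1_I$. Replace $u$ by $(u,b)$ in the definitions of $M_0$ and $E$, and replace $q$ by $(q,b)$ in the definition of $B$. The following are all the changes to the proof.

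*Section 2.* The argument for $q$ in Lemma 4 applies to $b$ and gives $[b]_{\ell,m}\le CM$ and $[\nabla P_1b]_{2,2}\le CB$. Hence
$$[\,|b|(|u|+|b|)\,]_{2,2}\le C\eta M,\qquad[\nabla(b\otimes b)]_{r',p'}\le CM^2.\tag{6.1}$$

*Section 3.* The function $F$ gains the term $2\int a\cdot(b\cdot\nabla)(b_1,b_2)\,dy$. So (3.2) holds with $W+|b|$ and $h+|\nabla b|$ in place of $W$ and $h$. These obey the same bounds as before, and Proposition 7 is unchanged.

*Section 4.* In $\mathcal N$ and in the pressure, $u_iu_j$ becomes $u_iu_j-b_ib_j$. The new stress terms are estimated like the terms with $i\ge3$, using the first bound in (6.1). The new part of the pressure is estimated with the second bound. In addition,
$$\frac d{dt}\int\psi|H_1b|^2+2\varkappa\int\psi|\nabla H_1b|^2=\varkappa\int|H_1b|^2\Delta\psi+2\sum_{i,j}\int H_1(u_ib_j-b_iu_j)\,\partial_i(\psi H_1b_j).$$
By (6.1), the last term satisfies (4.4). Inequality (4.2) holds for $H_1b$ as well. So Proposition 8 holds for $(q,b)$, and Proposition 9 follows.

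*Section 5.* The proof of Lemma 10 applies to the pair $(u,b)$. Rescale at running maxima of $|(u,b)|$. Step 1 now gives $\bar w=0$ and $\bar b=0$. The Lorentz force therefore disappears in the limit, (5.1) holds, and Steps 2 and 3 give the same contradiction. ∎

## 7. Proof of Corollary 3

We show that each condition implies (1.2) for the component concerned, with suitable exponents. Recall that every component lies in $L^\infty L^2$.

**(a)** If $\beta<\infty$, take $p=\beta$. Then $\alpha>r$, so $L^\alpha(0,T)\subset L^{r,p'}(0,T)$. If $\beta=\infty$, then $\alpha>2$ and $\|g\|_p\le C(1+\|g\|_\infty)$ for $2\le p<\infty$. The finite case then applies with $p$ large.

**(b)** Sobolev's inequality gives $g\in L^{\alpha,1}L^p$ with $1/p=1/\beta-1/n$. Here $n<p<\infty$ and $n/p+2/\alpha=1$.

**(c)** For $2<p<\infty$, the Gagliardo–Nirenberg inequality gives
$$\|g\|_p\le C\|g\|_2^{1-\theta}\|\nabla g\|_\beta^\theta,\qquad\theta=\frac{1-2/p}{1+2/n-2/\beta}\in(0,1).$$
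So $g\in L^{\alpha/\theta}L^p$. The hypothesis gives $n/p+2\theta/\alpha<1$ for large $p$, and (a) applies.

**(d)** We use Nash's estimate [11]; see also [1]. For a smooth bounded divergence-free drift and $1\le\beta\le p\le\infty$, the evolution operator of $\partial_t+u\cdot\nabla-\Delta$ from time $\tau$ to time $t$ maps $L^\beta$ to $L^p$ with norm at most $C(t-\tau)^{-\sigma}$. Here $\sigma=\frac n2(\frac1\beta-\frac1p)$, and $C$ does not depend on the drift. Hence, for fixed $t_0\in(0,T)$,
$$\|u_i(t)\|_p\le\|u_i(t_0)\|_p+C\int_{t_0}^t(t-\tau)^{-\sigma}\|\partial_i\Pi(\tau)\|_\beta\,d\tau.\tag{7.1}$$
Since $n/3<\beta<n$, we can choose $p>n$ close to $n$ so that $0<\sigma<1$. By the Hardy–Littlewood–Sobolev inequality in Lorentz spaces [12], convolution with $|t|^{-\sigma}$ maps $L^{\alpha,1}$ to $L^{r,1}$, where
$$\frac1r=\frac1\alpha+\sigma-1=\frac12-\frac n{2p}.$$
This gives (1.2).

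**(e)** Choose $p>\beta$ so close to $\beta$ that $\sigma<1-1/\alpha$. Then (7.1) and Hölder's inequality give $u_i\in L^\infty L^p$ with $p>n$, and (a) applies. ∎
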